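\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=3cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\nat}{\mathsf{nats}}
\newcommand{\cost}{\operatorname{cost}}
\newcommand{\Gn}{G^{(n)}}
\newcommand{\tG}{\widetilde{G}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mC}{\mathcal{C}}
\newcommand{\rd}{\mathsf{R}}

\title{Universal Lossless Compression of Graphical Data\\ with Optimal Local Access}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Delgosha and Anantharam proved that a single code compresses marked graphs with $n$ vertices, $m$ edges and local weak limit $\mu$ into $m\log n+n\Sigma(\mu)+o(n)$ nats, where $\mu$ is supported on trees and $\Sigma$ is the Bordenave--Caputo entropy. We attain the same length with a code that is computed in time $O((n+m)\log n)$ and gives exact random access to the graph. Any mark, degree or neighbor is recovered from $O(\log n)$ bits of the codeword, and at all but $o(n)$ vertices a neighbor is recovered from $(2+o(1))\log_2 n$ bits. We prove that the constant $2$ is optimal. We also remove the restriction to trees. A variant of the code lowers the coefficient of $n\log n$ for every limit of finite mean degree that has cycles, replacing half the mean degree by the cost. For treeable limits with cycles, both this coefficient and the error term $o(n\log n)$ are optimal.
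\end{abstract}

\section{Introduction}

Social, biological and web data are often indexed by a large sparse graph whose vertices and edges carry attributes. A user of such data typically wants a small part of it at a time, such as the attributes of one individual or the list of that individual's contacts. It is therefore natural to ask whether the data can be compressed to its entropy, without knowledge of its statistics, so that each such request touches only a few stored bits. It is also natural to ask what can be gained when the graph has many short cycles, as social networks do. This paper addresses both questions.

\subsection{Prior work}

Bordenave and Caputo \cite{BC} introduced an entropy $\Sigma$ for local weak limits, which was extended to marked graphs in \cite{DAent}. The main theorem of Delgosha and Anantharam \cite[Theorem 3]{DA} gives a lossless code $f_n$ such that
\begin{equation}\label{eq:opt}
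\limsup_{n\to\infty}\frac{\nat(f_n(\Gn))-m(\Gn)\log n}{n}\le\Sigma(\mu)
\end{equation}
whenever $\Gn$ converges to a limit $\mu$ on trees with positive finite mean degree. They also prove a matching converse. Their codeword displays approximate counts of local patterns, but the neighbors of a given vertex are contained in a single index into an exponentially large class. The same authors later obtained an algorithm of nearly linear complexity \cite{DAlow} and a scheme that also treats sparse graphons \cite{DAheavy}. We know of no earlier scheme that satisfies \eqref{eq:opt} with a guarantee of random access.

Succinct graph representations answer neighbor queries quickly within a factor $1+\epsilon$ of the space needed for all graphs of the given size \cite{FM,KK}. That precision does not resolve the term of order $n$ in \eqref{eq:opt}. For a single permutation, Munro, Raman, Raman and Rao \cite{MRRR} obtain redundancy $o(n)$ and access in both directions using Bene\v{s} networks, and Golynski \cite{Gol} proves cell probe lower bounds. Local decoding of sequences, measured in bit probes, is studied in \cite{MHMP,MCW}.

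The cost is an invariant of measured equivalence relations \cite{Gab}, adapted to graph sequences by Elek \cite{Elek}. Dykema, Kerr and Pichot \cite{DKP} count the finite models of such a relation on the scale $n\log n$. They show that the resulting sofic dimension is at most the cost, with equality in the treeable case.

\subsection{Our contributions}

We strengthen \cite[Theorem 3]{DA}, with no additional hypothesis, by adding exact random access (Theorem~\ref{thm:main}). We show that the number of bits read is optimal, including its leading constant (Theorem~\ref{thm:probe}). We then treat limits with cycles (Theorems~\ref{thm:cost} and~\ref{thm:costconv}).

Several ingredients come from earlier work. Trimming is from \cite{DA}, and splitting edges according to neighborhood types is from \cite{BC,DAlow}. We store permutations as in \cite{MRRR}, and we code typical blocks separately from exceptional ones as in \cite{MCW}. Our lower bound uses the idea of \cite{Gol} that a pair of reciprocal queries gives two ways to recover the same fact. The coefficient in Theorems~\ref{thm:cost} and~\ref{thm:costconv} is the counterpart of the one in \cite{DKP}. What we add there is an efficient universal code with random access, and the sharpness of the error term.

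Section~\ref{sec:prelim} contains the definitions. Section~\ref{sec:results} states the results and proves the lower bound on access. Section~\ref{sec:scheme} constructs the main scheme, and Section~\ref{sec:cycles} deals with cycles. The lemmas are proved in the appendices.

\subsection{Notational conventions}

We write $[n]:=\{0,\dots,n-1\}$. The symbol $\log$ denotes the natural logarithm, $H$ is Shannon entropy, and $\nat(x)$ is $\log 2$ times the number of bits in $x$. Implicit constants may depend on the mark sets. Those in $O_h(\cdot)$ are explicit functions of a parameter $h$. Results of \cite{DA} are numbered as in its arXiv version.

\section{Preliminaries}\label{sec:prelim}

\subsection{Local Weak Convergence and Entropy}

A marked graph $G$ is a simple graph with a mark $\tau(v)$ at each vertex and, on each edge $vw$, a mark $\xi(v,w)$ towards $w$ and a mark $\xi(w,v)$ towards $v$. The mark sets are finite and fixed. We write $m(G)$ for the number of edges. The \emph{star} of $v$ consists of $\tau(v)$ and the multiset of pairs $(\xi(w,v),\xi(v,w))$ over its neighbors $w$. The \emph{$r$-ball} of $v$ is the rooted marked graph induced on the vertices within distance $r$ of $v$. The graph $G^\Delta$ is obtained by deleting every edge that has an endpoint of degree above $\Delta$.

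Let $\Gn$ have vertex set $[n]$, and let $\mu$ be the law of a connected, locally finite, rooted marked graph $(G,o)$. We write $\Gn\to\mu$ if, for every $r$, the $r$-ball of a uniform vertex converges in law to that of $o$. Equivalently, $d_{\rm LP}(U(\Gn),\mu)\to0$, where $U(\Gn)$ is the law of $\Gn$ with a uniform root and $d_{\rm LP}$ is the L\'evy--Prokhorov distance. Such a $\mu$ is unimodular \cite{AL}. Put $\deg(\mu):=\mathbb{E}\deg(o)$. We call $\mu$ a \emph{tree limit} if it is unimodular, is supported on trees, and has $0<\deg(\mu)<\infty$.

Let $\mathcal G^{(n)}_{\vec m,\vec u}(\mu,\epsilon)$ be the set of marked graphs on $[n]$ with edge mark counts $\vec m$, vertex mark counts $\vec u$, and $d_{\rm LP}(U(G),\mu)<\epsilon$. Its members have $\|\vec m\|_1$ edges. The entropy $\Sigma(\mu)\in[-\infty,\infty)$ is obtained from
\begin{equation}\label{eq:quot}
\frac1n\Big(\log|\mathcal G^{(n)}_{\vec m^{(n)},\vec u^{(n)}}(\mu,\epsilon)|-\|\vec m^{(n)}\|_1\log n\Big)
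\end{equation}
by taking $\limsup_{n}$ and then $\epsilon\downarrow0$, with counts adapted to $\mu$ \cite[Section 3]{DA}. We use only the following facts.

\begin{enumerate}
\item[(F1)] If $\Gn\to\mu$ and $\Delta_n\to\infty$, then $(\Gn)^{\Delta_n}\to\mu$, and the deleted edges have $o(n)$ distinct endpoints \cite[Lemmas 6 and 8]{DA}. This holds for every $\mu$: by local finiteness, only $o(n)$ vertices lie within any fixed distance of a vertex of degree above $\Delta_n$.
\item[(F2)] Let $\mu$ be a tree limit and let $\epsilon=\epsilon_n\to0$. For any counts that make the sets in \eqref{eq:quot} nonempty, the $\limsup$ of \eqref{eq:quot} is at most $\Sigma(\mu)$. This is \cite[Lemma 5]{DA}. Its hypotheses on the counts follow from nonemptiness, as in the proof of \cite[Proposition 1]{DA}.
\item[(F3)] If also $\Sigma(\mu)>-\infty$, there are counts with $2\|\vec m^{(n)}\|_1/n\to\deg(\mu)$, and $\epsilon_n\to0$, for which the $\liminf$ of \eqref{eq:quot} is $\Sigma(\mu)$ \cite[proof of Theorem 4]{DA}.
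\end{enumerate}
If $\Gn\to\mu$ and $2m(\Gn)/n\to\deg(\mu)<\infty$, then the degrees are uniformly integrable. In particular, any $o(n)$ vertices have total degree $o(n)$.

\subsection{Queries}

The encoder may number the edges at each vertex as it likes, but it may not rename vertices. An \emph{attribute query} at $v$ asks for $\tau(v)$ and $\deg(v)$, or for the two marks on the $i$th edge at $v$. A \emph{neighbor query} asks for the other endpoint of that edge. Each query is answered without error by a deterministic algorithm that knows $n$ and reads, or \emph{probes}, bits of the codeword adaptively. Nothing is remembered between queries.

For each $v$, count the distinct bits probed by all the queries at $v$, and let $\rd(G)$ be the sum of these counts. Define $\rd_0(G)$ in the same way using attribute queries only. Running times refer to a RAM with words of $\Theta(\log n)$ bits. We allow tables that depend only on $n$ and can be built in time $O(n)$.

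\subsection{Cost}

Let $(G,o)$ have a unimodular law $\mu$ with $\deg(\mu)<\infty$, and give the vertices independent uniform labels in $[0,1)$. A \emph{rewiring} is a connected simple graph $T$ on $V(G)$ with $\mathbb{E}\deg_T(o)<\infty$, constructed measurably and equivariantly from the labeled graph without reference to the root. Define
\[
\cost(\mu):=\inf_T\tfrac12\mathbb{E}\deg_T(o).
\]
We call $\mu$ \emph{treeable} if some rewiring is almost surely a tree. Such a tree attains the infimum \cite{Gab}. Lattices are treeable, with cost $1$. Graphs whose $2$-connected components are finite are treeable, since the labels can select a spanning tree in each of them. For example, the tree of triangles with two triangles at each vertex has $\deg(\mu)/2=2$ and cost $4/3$.

\section{Main Results}\label{sec:results}

\begin{thm}\label{thm:main}
There is a deterministic lossless compression scheme with the following properties.
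\begin{enumerate}
\item It satisfies \eqref{eq:opt} whenever $\Gn$ converges to a tree limit $\mu$.
\item On every marked graph with $n$ vertices and $m$ edges, compression and decompression take time $O((n+m)\log n)$, and every query takes $O(\log n)$ probes and time.
\item If $\Gn$ has a local weak limit, then at all but $o(n)$ vertices each attribute query takes $O(\log\log n)$ probes and each neighbor query takes at most $2\log_2n+O(\log\log n)$ probes.
\end{enumerate}
\end{thm}

When $2m(\Gn)/n\to\deg(\mu)\in(0,\infty)$, uniform integrability gives
\[
\rd_0(\Gn)=o(n\log n),\qquad \rd(\Gn)\le(4+o(1))\,m(\Gn)\log_2n .
\]
Adjacency lists need only about $\log_2n$ probes per neighbor, but they are twice as long as \eqref{eq:opt} allows. The next theorem shows that the factor $2$ in the number of probes is unavoidable at the optimal length.

\begin{thm}\label{thm:probe}
Let $\mu$ be a tree limit with $\Sigma(\mu)>-\infty$. Suppose that a scheme satisfies \eqref{eq:opt} for all sequences converging to $\mu$, and answers each query with $O(\log n)$ probes. Then there is a sequence $\Gn\to\mu$ with $2m(\Gn)/n\to\deg(\mu)$ and
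\begin{equation}\label{eq:probe}
\rd(\Gn)+4\rd_0(\Gn)\ge(4-o(1))\,m(\Gn)\log_2n .
\end{equation}
If the star of the root is deterministic under $\mu$, the term $4\rd_0$ can be omitted.
\end{thm}

Our scheme thus attains \eqref{eq:probe} for every such $\mu$. In particular, no scheme that is optimal for the $d$-regular tree and has logarithmic access can read the neighborhood of an average vertex with $(2-\epsilon)d\log_2n$ probes.

The remaining two theorems concern limits with cycles.

\begin{thm}\label{thm:cost}
There is a deterministic lossless scheme that satisfies \eqref{eq:opt} for all tree limits and, whenever $\Gn\to\mu$ with $\deg(\mu)<\infty$, satisfies
\[
\nat(f_n(\Gn))\le m(\Gn)\log n-\big(\tfrac12\deg(\mu)-\cost(\mu)\big)n\log n+o(n\log n).
\]
The coefficient in parentheses is positive unless $\mu$ is supported on trees. Compression takes time $O((n+m)\log n\log\log n)$, and every query takes $O(\log n\log\log n)$ probes and time.
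\end{thm}

\begin{thm}\label{thm:costconv}
Let $\mu$ be a treeable local weak limit that is not supported on trees, with $\deg(\mu)<\infty$. For every lossless scheme and every sequence $a_n=o(n\log n)$, there is a sequence $\Gn\to\mu$ such that, for all large $n$,
\[
m(\Gn)=\lfloor n\deg(\mu)/2\rfloor\quad\text{and}\quad\nat(f_n(\Gn))\ge\cost(\mu)\,n\log n+a_n .
\]
\end{thm}

For these limits, then, the error term in Theorem~\ref{thm:cost} cannot be replaced by $O(n)$, or by any prescribed sequence that is $o(n\log n)$.

We prove Theorem~\ref{thm:probe} here. A change of graph that preserves all degrees affects at least four vertices. The following lemma, proved in Appendix~\ref{app:light}, deduces that in a code of small redundancy almost every bit has four readers.

\begin{lem}\label{lem:light}
Let $\mC\subseteq\{0,1\}^X$ have at least $2^{|X|-r}$ elements. Let $(G_x)_{x\in\mC}$ be distinct marked graphs on $[n]$ such that the star of each vertex does not depend on $x$. Suppose that for each $v$ a decision tree $Q_v$ of depth at most $t$, where $t\ge1$, outputs on every $x\in\mC$ the set of marked edges at $v$ in $G_x$. Suppose also that $Q_v$ makes no probe if $\deg(v)>\Delta$.

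Let $I(x,j)$ be the set of $v$ such that $Q_v$ probes $j$ on input $x$. Call $j$ \emph{light} at $x$ if $|I(x,j)|\le3$ and $I(x,j)$ does not span a triangle of $G_x$. Then some $x\in\mC$ has at most $24(1+2\Delta)tr$ light coordinates.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:probe}]
Let $\mF_n$ be the sets in (F3), and let $m_n$ be their number of edges. Pad their codewords with zeros to the length $\ell$, in bits, of the longest one. The padded words are distinct, because the queries determine the graph. Every sequence drawn from the $\mF_n$ converges to $\mu$. Hence \eqref{eq:opt} and (F3) give
\[
r:=\ell-\log_2|\mF_n|=o(n),\qquad \ell=(1+o(1))\,m_n\log_2n .
\]
Let $Q_v$ perform all the queries at $v$. On a codeword it makes at most $C(1+\deg(v))\log n$ probes, for a constant $C$. Fix $\delta>0$. By uniform integrability there is a $\Delta$ such that $\sum_{v:\deg(v)>\Delta}(1+\deg(v))\le\delta n$ throughout $\mF_n$, for large $n$.

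Consider the procedure that performs all attribute queries in a fixed order, and then runs $Q_v$ for every $v$ of degree above $\Delta$. Its transcripts define disjoint subcubes of $\{0,1\}^\ell$. In one of them the codewords of $\mF_n$ have density at least $2^{-r}$. Let $X$ be the set of free coordinates of this subcube. The graphs $G$ encoded in it have the same stars, and they satisfy
\[
|X|\ge\ell-\rd_0(G)-C\delta n\log n .
\]
Vertices of degree above $\Delta$ probe nothing in $X$. Truncate the other $Q_v$ at depth $t:=\lceil C(1+\Delta)\log n\rceil$, and let them stop whenever their transcript is inconsistent with all these codewords. Lemma~\ref{lem:light} now gives a graph $G\in\mF_n$ with $o(n\log n)$ light coordinates.

Only $o(n)$ vertices of $G$ lie on triangles, and together they probe $o(n\log n)$ coordinates of $X$. Every remaining coordinate of $X$ has at least four readers. Therefore
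\[
\rd(G)\ge4\big(\ell-\rd_0(G)-C\delta n\log n\big)-o(n\log n).
\]
Let $\Gn$ maximize $\rd+4\rd_0$ over $\mF_n$. Since $\delta$ is arbitrary, \eqref{eq:probe} follows.

Suppose now that the star of the root is deterministic. In each graph of $\mF_n$, the vertices with a different star number $o(n)$ and have total degree $o(n)$. So only $e^{o(n)}$ sequences of stars occur. Restricting $\mF_n$ to the most common sequence keeps $r=o(n)$. The attribute queries can then be dropped from the first stage of the procedure, which removes $\rd_0$ from the bound.
\end{proof}

\section{The Universal Compression Scheme}\label{sec:scheme}

We first describe a scheme that spends $\log n+O(1)$ nats per edge. The general scheme uses it for the edges that it cannot handle more economically. The lemmas of this section are proved in Appendix~\ref{app:scheme}.

\subsection{A First--step Scheme}

For a binary string, \emph{rank} returns the number of ones in a prefix and \emph{select} returns the position of the $i$th one. A string of length $\ell\le n^{O(1)}$ can be stored in $O(\ell+\log n)$ bits, in linear time, so that both operations, for ones and for zeros, take $O(1)$ word operations \cite{Jac,Cla}. They therefore take $O(\log n)$ probes.

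\begin{lem}\label{lem:sparse}
If the string has $w$ ones, then $O(\sqrt{\ell(w+1)}+\log n)$ bits suffice for rank and select on ones, with the same time and probe bounds.
\end{lem}

The next lemma is a version of the construction in \cite{MRRR}.

\begin{lem}\label{lem:benes}
Let $N\ge1$, $k\ge0$ and $q=\lceil N/2^k\rceil$. A permutation $\pi$ of $[N]$ can be stored in exactly $Nk+2^k\lceil\log_2q!\rceil$ bits, in time $O(Nk)+O_q(2^k)$. Given $N$ and $k$, any value of $\pi$ or $\pi^{-1}$ is found with at most $2k+\lceil\log_2q!\rceil$ probes, in time $O(k)+O_q(1)$.
\end{lem}

\begin{prop}\label{prop:first}
Suppose that a graph on $[n]$ has $m\ge1$ edges and $\rho$ non-isolated vertices. Its edges and their marks can be stored in
\[
m\big(\log\rho+O(1)\big)+O(\sqrt{n\rho})
\]
nats, in time $O(n+m\log n)$, so that any degree, edge mark or neighbor is found with $O(\log n)$ probes and time. In particular, the length is at most $m\log n+o(n)$ when $\rho=o(n)$, however large $m$ is.
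\end{prop}

\begin{proof}
Identify the non-isolated vertices with $[\rho]$ using Lemma~\ref{lem:sparse}. Orient the edges arbitrarily and divide them into batches of $\rho$ edges, the last possibly smaller. Let $d^+(v,j)$ and $d^-(v,j)$ count the tails and heads at $v$ in batch $j$. Write each of these two matrices twice, once by rows and once by columns, with an entry $d$ written as $1^d0$. The four strings have length $m+\rho\lceil m/\rho\rceil=O(m)$. Store them with rank and select.

Order the tails within each batch by their vertex, and likewise the heads. A constant number of rank and select operations gives the degree of $v$. It also converts the $i$th tail or head at $v$ into a batch and a place in that batch, and conversely. For each batch, store the permutation from tails to heads by Lemma~\ref{lem:benes} with $k=\lceil\log_2\rho\rceil$. This takes $m\lceil\log_2\rho\rceil$ bits in total. Store the edge marks in an array indexed by batch and tail. The values of $m$ and $\rho$ and the addresses of these parts take $O(\log n)$ bits.

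For the last assertion, note that $\log\rho+O(1)\le\log n$ for large $n$.
\end{proof}

\subsection{Types and Their Description Length}

Let $h=h(n)$ tend to infinity so slowly that each of the finitely many quantities written $O_h(1)$ in this paper is $O(\log\log n)$. The finitely many small values of $n$ can be treated arbitrarily. Put
\[
\tG:=G^h,\qquad D:=(2^hh!)^{h+1},\qquad L:=h^3D .
\]
In $\tG$, define $\chi_0(v):=\tau(v)$. Let $\chi_{r+1}(v)$ consist of $\chi_r(v)$ and the multiset of triples $(\xi(w,v),\xi(v,w),\chi_r(w))$ over the edges $vw$. This definition also applies to multigraphs.

\begin{lem}\label{lem:refine}
Among vertices whose $r$-ball is a tree, $\chi_r$ determines the $r$-ball up to isomorphism.
\end{lem}

Let $\lambda:[n]\to[L]$ be any labeling. The \emph{color} of the half-edge from $v$ towards $w$ is
\[
c=\big(\chi_h(v),\lambda(v),\xi(w,v);\ \chi_h(w),\lambda(w),\xi(v,w);\ \beta\big),
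\]
where the bit $\beta$ indicates whether $(\lambda(v),v)$ precedes $(\lambda(w),w)$ lexicographically. The opposite half-edge has a color $\bar c\ne c$, which is determined by $c$. The \emph{type} of $v$ consists of $\chi_h(v)$, $\lambda(v)$ and the multiset of colors at $v$. Let $P$ be the empirical distribution of types, let $N_c=N_{\bar c}$ count the half-edges of color $c$, and set
\begin{equation}\label{eq:Lambda}
\Lambda:=n\big(H(P)-\log L\big)+\sum_{\{c,\bar c\}}\log N_c!\,.
\end{equation}

This is roughly the cost of describing the types, given the labels, together with one permutation for each pair of colors. Such a description ordinarily wastes space on the order of equally colored half-edges at a vertex. For $d$-regular graphs the waste would be $n\log d!$. The labels remove it, even when they are chosen adversarially.

\begin{prop}\label{prop:count}
If $\Gn$ converges to a tree limit $\mu$, then for any choice of labelings,
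\[
\limsup_{n\to\infty}\frac{\Lambda-m(\tG)\log n}{n}\le\Sigma(\mu).
\]
\end{prop}

\begin{proof}
A \emph{configuration} assigns types to $[n]$ with empirical distribution $P$. It gives each vertex the half-edges listed in its type, numbered in order of color. For each pair $\{c,\bar c\}$ it then matches the half-edges of color $c$ bijectively to those of color $\bar c$. There are $O_h(1)$ possible types, so the number $Z$ of configurations satisfies
\begin{equation}\label{eq:Z}
\log Z\ge\Lambda+n\log L-o(n).
\end{equation}
A configuration yields a marked multigraph $\Gamma$ and a labeling $\lambda'$. Each color records the value of $\chi_h$ at both ends of its edge. By induction on $r\le h$, the function $\chi_r$ computed in $\Gamma$ is therefore the one declared by the types.

\emph{Most configurations are close to $\mu$.} Call $v$ \emph{bad} if its $h$-ball in $\Gamma$ is not a tree. In a uniform configuration, this ball is explored by exposing the partners of $O_h(1)$ half-edges. It is a tree unless some partner lies at a vertex that was already found. For a half-edge with $N_c>\sqrt n$, that event has conditional probability $O_h(n^{-1/2})$. Only $O_h(\sqrt n)$ vertices lie within distance $h$ of a half-edge with $N_c\le\sqrt n$. The expected number of bad vertices is thus $O_h(\sqrt n)$. For large $n$, at least $Z/2$ configurations have at most $n^{2/3}$ bad vertices, and we keep only these.

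Delete all loops and parallel edges of $\Gamma$ to obtain a simple graph $\Gamma'$. Let $\mF$ be the set of graphs so obtained. At most $hn^{2/3}$ edges are deleted, so each $\Gamma'$ arises from $e^{o(n)}$ multigraphs. The deletion does not change the $h$-ball of a vertex that is not bad. For fixed $r$, the function $\chi_r$ has the same empirical distribution in $\Gamma$ and in $\tG$, and in both graphs all but $o(n)$ of the $r$-balls are trees. Lemma~\ref{lem:refine} and (F1) show that $d_{\rm LP}(U(\Gamma'),\mu)\to0$ uniformly over $\mF$. The graphs in $\mF$ have at most $m(\tG)$ edges, and their mark counts take $n^{O(1)}$ values. Applying (F2) to the most common value gives
\begin{equation}\label{eq:F}
\limsup_{n\to\infty}\frac{\log|\mF|-m(\tG)\log n}{n}\le\Sigma(\mu).
\end{equation}

\emph{Few configurations give the same graph.} Fix $\Gamma$, which determines $\chi_h$, and fix $\lambda'$. Suppose that $v$ is not bad and that the labels in its closed neighborhood are distinct. Then the colors at $v$ are determined, including their bits $\beta$. They are also distinct, so the numbering of the half-edges at $v$ is determined. At any other vertex there are at most $2^hh!$ choices for the bits and the numbering.

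Let $Y(\lambda')$ count the vertices $u$ that share their label with some vertex $u'<u$ within distance two in $\Gamma'$. At most $n^{2/3}+(h+1)Y(\lambda')$ vertices are of the second kind. So at most $e^{o(n)}D^{Y(\lambda')}$ configurations give $(\Gamma,\lambda')$. Each vertex has at most $h^2$ others within distance two. Summing over the labels one vertex at a time, we get
\[
\sum_{\lambda'\in[L]^n}D^{Y(\lambda')}\le(L+h^2D)^n\le L^ne^{n/h}.
\]
Hence $Z\le|\mF|L^ne^{o(n)}$. Together with \eqref{eq:Z} and \eqref{eq:F}, this proves the proposition.
\end{proof}

\subsection{The General Compression Scheme}

We now realize the length $\Lambda$ with local access. Evaluating a permutation already takes about $2\log_2n$ probes, so we cannot afford to read the rank of a half-edge among those of its color. We therefore arrange the vertices in blocks of nearly equal composition, and compute the position of a half-edge from its block alone.

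A \emph{record} is a tuple of the same form as a type, together with one extra bit. Let $K=O_h(1)$ be an upper bound for $L$, for the number of possible colors, and for the number of possible records. Put $b:=LK^{12}$. Let $M$ be the power of $4$ with $b\le n/M<4b$, and set
\[
B:=L\lfloor n/(LM)\rfloor,\qquad \lambda(v):=\lfloor v/M\rfloor\bmod L .
\]
Then $B\ge b$ and $n-BM\le n/K^{12}$.

For each pair of colors put $q_c=q_{\bar c}:=\lfloor N_c/M\rfloor$, and call $q_cM$ of the edges with these colors \emph{core} edges. All other edges of $G$ are \emph{residual}. The record of $v$ is its type restricted to the core half-edges, with a bit that says whether $v$ meets a residual edge. Let $P'$ be the empirical distribution of records.

Fewer than $KM$ edges of $\tG$ are residual. If $\Gn$ has a local weak limit, (F1) shows that $o(n)$ vertices meet a residual edge. Apart from the extra bit, a record equals the type at all but a fraction $2K^{-11}$ of the vertices. Fano's inequality then gives
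\begin{equation}\label{eq:Pprime}
H(P')\le H(P)+o(1).
\end{equation}

Call a word of $B$ records \emph{typical} if its $j$th record has label $j\bmod L$ for every $j\in[B]$, and the frequency of each record is within $K^{-4}$ of its probability under $P'$. Given permutations $g_0,\dots,g_{B-1}$ of $[M]$, define block $y\in[M]$ to be the sequence of vertices $(jM+g_j(y))_{j\in[B]}$. A block is typical if its word of records is typical.

\begin{lem}\label{lem:shuffle}
In time $O_h(n)$ one can find $g_0,\dots,g_{B-1}$ for which at most $8M/K^3$ blocks are not typical. They are described by $O_h(1)$ bits, from which each $g_j$ and $g_j^{-1}$ can be evaluated in time $O_h(1)$.
\end{lem}

Call a vertex \emph{irregular} if it lies in no typical block. There are at most $9n/K^3$ such vertices. At each vertex, number the core half-edges in order of color, and put the residual ones last.

The \emph{positions} of color $c$ are the pairs $(y,a)\in[M]\times[q_c]$. In a typical block $y$, list the core half-edges of color $c$ in order, starting from $0$. If $a<q_c$, assign the $a$th one to position $(y,a)$. Call the unassigned core half-edges \emph{displaced} and the unused positions \emph{vacant}. For each color these two sets have the same size $w_c$, and we match them in increasing order.

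We need a bound on $\sum_cw_c$. A block has $\sum_cq_c\le hn/M$ positions. Under $P'$, the mean number of core half-edges of color $c$ is $q_cM/n$. In a typical block the color counts therefore differ from the numbers $q_cMB/n$ by at most $K\cdot K^{-4}B\cdot h$ in total. Such a block has at most $(K^{-3}+K^{-12})hn/M$ vacant positions. Including the other blocks, we obtain
\begin{equation}\label{eq:disp}
\sum_cw_c\le10hn/K^3 .
\end{equation}

The codeword has the following parts.
\begin{enumerate}
\item A header of fixed length $O_h(1)$, which gives the $g_j$, the $q_c$ and the set of typical words.
\item For each block, a field of fixed length, which gives the index of its word or says that it is not typical.
\item For each pair $\{c,\bar c\}$ with $q_c>0$, the bijection between positions that the core edges define, stored by Lemma~\ref{lem:benes} with $2^k=M$.
\item Pointers to the $O(K)$ structures in parts 5 and 6.
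\item The set of irregular vertices, stored by Lemma~\ref{lem:sparse}, with an array of their records. Also, for each color, the displaced half-edges as a subset of $[n]\times[h]$ and the vacant positions, both stored by Lemma~\ref{lem:sparse}.
\item The residual edges, if any, stored by Proposition~\ref{prop:first}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\emph{Length.} Parts 1 and 4 take $O_h(\log n)$ nats. By \eqref{eq:disp} and the Cauchy--Schwarz inequality, part 5 takes $O(hn/K)+O_h(\sqrt n)=o(n)$ nats.

Each label occupies $B/L$ prescribed places in a typical word. The number of typical words with a given empirical distribution $p$ is thus a product of $L$ multinomial coefficients, and is at most $\exp(B(H(p)-\log L))$. There are at most $(B+1)^K$ choices of $p$, and each has $|H(p)-H(P')|=O(K^{-3}\log K)$. By \eqref{eq:Pprime}, part 2 takes at most $n(H(P)-\log L)+o(n)$ nats.

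By Stirling's formula, the permutation for $\{c,\bar c\}$ takes at most
\[
q_cM\log M+M\log(2\cdot q_c!)\le\log\big((q_cM)!\big)+O(M\log b)
\]
nats. By Proposition~\ref{prop:first}, part 6 takes at most $\log n$ nats per residual edge, plus $o(n)$. Let $r_c:=N_c-q_cM<M$ be the number of residual edges with these colors. Then
\[
\log\big((q_cM)!\big)+r_c\log n\le\log N_c!+r_c\log(en/r_c)\le\log N_c!+O(M\log b),
\]
where the term $r_c\log(en/r_c)$ is zero if $r_c=0$. Since $KM\log b=o(n)$, we conclude that
\[
\nat(f_n(G))\le\Lambda+\big(m(G)-m(\tG)\big)\log n+o(n).
\]
Proposition~\ref{prop:count} now gives \eqref{eq:opt}.

\emph{Queries.} The addresses in parts 2, 3 and 4 are determined by $n$ and the header. If $v=jM+x$ with $j<B$ and $x\in[M]$, then $v$ lies in block $g_j^{-1}(x)$. Its record is read from that block, or from part 5 if $v$ is irregular. The record gives the mark of $v$, its core degree and the marks on its core edges. Part 6 is consulted only if the extra bit is set.

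To follow a core half-edge of color $c$, we compute its position from its block. If it is displaced, we use one rank and one select operation in part 5 instead. Part 3 gives the position $(y',a')$ of its partner, with at most $2\log_2M+O_h(1)$ probes. The field of block $y'$ either identifies the vertex at this position or shows that the position is vacant. In the latter case we again use part 5.

Every query therefore takes $O(\log n)$ probes and time. Parts 4, 5 and 6 are needed at $v$ only if $v$ is irregular, meets a residual edge, or meets an edge with a displaced half. These vertices number $o(n)$ along any convergent sequence. This proves the third assertion.

\emph{Time.} Trimming, computing the types, and constructing the blocks and positions take time $O(m)+O_h(n)$. Parts 3 and 6 take time $O(m\log n)+O_h(n)$. Decompression consists of $O(n+m)$ queries.
\end{proof}

\section{Limits with Cycles}\label{sec:cycles}

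The scheme of this section stores a rewiring of the graph and describes each original edge by a short path in it.

A \emph{rule of range $s$} acts on graphs with vertex labels in $[2^s]$. It is a $\{0,1\}$-valued function $\varphi(u,v)$ of the isomorphism class of the labeled $s$-ball of $u$ in $G^s$, with a second distinguished vertex $v\ne u$ in that ball. The graph $G_\varphi$ joins $u$ and $v$ when $\varphi(u,v)=\varphi(v,u)=1$. There are $O_s(1)$ rules of range $s$. A rule is applied to labels in $[0,1)$ through their first $s$ binary digits. The next two lemmas are proved in Appendix~\ref{app:cycles}.

\begin{lem}\label{lem:approx}
For every rewiring $T$ there are rules $\varphi_i$, with ranges tending to infinity, such that $\mathbb{E}\deg_{G_{\varphi_i}}(o)\to\mathbb{E}\deg_T(o)$ and, almost surely, each vertex has the same neighbors in $G_{\varphi_i}$ as in $T$ for all large $i$.
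\end{lem}

\begin{lem}\label{lem:strict}
If $\mu$ is not supported on trees, then $\cost(\mu)<\deg(\mu)/2$.
\end{lem}

\begin{proof}[Proof of Theorem~\ref{thm:cost}]
Color the vertices of $\tG=G^h$ greedily with $O_h(1)$ colors, so that distinct vertices within distance $4h^2$ have different colors. Consider every $s\le h$, every rule $\varphi$ of range $s$, and every map $\psi$ from colors to labels in $[2^s]$. Call an edge of $G^s$ \emph{covered} if its ends are joined in $G_\varphi$ by a path of length at most $s$. Let $F$ be the union of $G_\varphi$ and the edges of $\tG$ that are not covered. Choose $(s,\varphi,\psi)$ to minimize $m(F)$. This takes time $O(m)+O_h(n)$.

Use Proposition~\ref{prop:first} to store $F$ without marks, and separately the marked edges of $G$ outside $\tG$. At each vertex store its mark and, for each incident edge of $\tG$, its marks and the edge numbers along a path in $F$ of length at most $h$ to the other end. The degrees in $F$ are $O_h(1)$, so a field of $O_h(1)$ bits per vertex suffices. The time and probe bounds follow. By (F1), the length is at most
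\begin{equation}\label{eq:rewire}
\big(m(G)+m(F)-m(\tG)\big)\log n+O_h(n).
\end{equation}

Fix a rule $\varphi$ of range $s$. Let $e_\varphi(v)$ be $\deg_{G_\varphi}(v)$ minus the number of covered edges at $v$. Once $h\ge s$, minimality gives $m(F)-m(\tG)\le\frac12\sum_ve_\varphi(v)$ for every $\psi$. The value $e_\varphi(v)$ depends only on labels within distance $2s^2$ of $v$ in $G^s$. For a uniformly random $\psi$, these labels are independent and uniform. The mean of $e_\varphi(v)$ over $\psi$ is therefore a fixed bounded function of a ball of fixed radius in $G$. Hence
\[
\limsup_{n\to\infty}\frac{m(F)-m(\tG)}{n}\le\tfrac12\mathbb{E}\,e_\varphi(o).
\]
Now take the rules of Lemma~\ref{lem:approx} for a rewiring $T$. Since $T$ is connected, each edge at $o$ is eventually covered. By dominated convergence, $\mathbb{E}\,e_{\varphi_i}(o)\to\mathbb{E}\deg_T(o)-\deg(\mu)$. Taking the infimum over $T$ and using \eqref{eq:rewire} gives the stated length. The coefficient is positive for limits with cycles by Lemma~\ref{lem:strict}. To retain \eqref{eq:opt}, we send the shorter of this codeword and that of Theorem~\ref{thm:main}, with one bit to indicate the choice.
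\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:costconv}]
Write $c=\cost(\mu)$ and $d=\deg(\mu)$, and let $T$ be a rewiring that is a tree. We regard a pair of graphs on one vertex set as their union, with each edge tagged by the graphs that contain it.

Take finite graphs converging to $\mu$. After trimming at a slowly increasing level, their average degrees converge to $d$. Give them independent labels and apply a rule $\varphi_i$ from Lemma~\ref{lem:approx}. For fixed $i$, the empirical laws of the balls in the resulting pairs converge in probability to those of $(G,G_{\varphi_i})$. This follows from Chebyshev's inequality, since balls of fixed radius about two independent uniform vertices are disjoint with probability tending to one. A diagonal choice gives deterministic finite pairs $(G_0,T_0)$ that converge locally to $(G,T)$, with the average degree of $G_0$ tending to $d$.

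For each edge $e$ of $G_0$, choose a shortest path $p(e)$ in $T_0$ between its ends, if one exists. Fix $r$. Call a vertex \emph{good} if $p(e)$ exists for all edges $e$ of its $r$-ball in $G_0$, and the union of these paths is a forest. Call an edge $f$ of $T_0$ \emph{good} if its ends are joined by a path in $G_0$ whose edges $e$ all have paths $p(e)$, and the union of these with $f$ is a forest. In $(G,T)$ every vertex and every edge of $T$ is good, and this is witnessed in a finite ball. By local convergence and Fatou's lemma, for any $\epsilon>0$ we can fix a pair on $n_0$ vertices such that:
\begin{itemize}
\item at least $(1-\epsilon)n_0$ vertices and at least $(c-\epsilon)n_0$ edges are good;
\item $|m(G_0)/n_0-d/2|\le\epsilon$;
\item the law of the $r$-ball in $G_0$ is within $\epsilon$ of that under $\mu$, in total variation.
\end{itemize}

Assign a permutation $\sigma_f$ of $[k]$ to each oriented edge $f$ of $T_0$, with the inverse on the reversed edge. Let $\pi_e$ be the product along $p(e)$, or the identity if there is no such path. Define the lift $G^\sigma$ on $V(G_0)\times[k]$ by joining $(u,a)$ to $(v,\pi_{uv}(a))$ for each edge $uv$, with inherited marks. The product along a closed walk in a forest is the identity. This has two consequences. First, every lift of a good vertex has the same $r$-ball as that vertex. Second, for a good edge $f$, the permutation $\sigma_f$ is a product of the $\pi_e$, and so is determined by $G^\sigma$. There are thus at least $(k!)^{(c-\epsilon)n_0}$ distinct lifts.

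Fix $\gamma\in(0,1)$. By Lemma~\ref{lem:strict} we may take $\epsilon<\gamma(d/2-c)/3$. Let $k=\lfloor(1-\gamma)n/n_0\rfloor$ and put a lift on the first $kn_0$ vertices of $[n]$. On the remaining vertices put any graph with $m'$ edges, where $m'$ brings the total to $\lfloor nd/2\rfloor$. Then $(\gamma d/2-\epsilon)n-O(1)\le m'=O(n)$, so there are $\exp((1-o(1))m'\log n)$ choices. The logarithm of the total number of graphs is at least
\[
\big((1-\gamma)(c-\epsilon)+\gamma d/2-\epsilon-o(1)\big)n\log n\ge(c+\epsilon-o(1))\,n\log n .
\]
For all large $n$, one of them has a codeword of at least $cn\log n+a_n$ nats. Its $r$-ball law is within $2\epsilon+\gamma+o(1)$ of that under $\mu$. Letting $r\to\infty$ and $\gamma\to0$ slowly enough with $n$ completes the proof.
\end{proof}

\section{Conclusion}

Universal compression at the Bordenave--Caputo entropy is compatible with exact random access, and the optimal universal access cost is $(2+o(1))\log_2n$ probes per neighbor. Cycles in the limit reduce the leading term of the length, and the cost gives the exact reduction for treeable limits.

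The results are asymptotic, since our parameters grow extremely slowly. Two questions are left open. For limits with random stars, we have not shown that the term $4\rd_0$ can be dropped from \eqref{eq:probe}. For limits that are not treeable, Theorem~\ref{thm:cost} is only an upper bound. Its optimality there is a form of the question, raised in \cite{DKP}, of when sofic dimension equals cost.

\appendix

\section{Proof of Lemma~\ref{lem:light}}\label{app:light}

We may assume that when $\deg(v)\le\Delta$, every leaf of $Q_v$ outputs at most $\Delta$ edges at $v$. Write $x^j$ for $x$ with coordinate $j$ flipped. Suppose that $j$ is light at $x\in\mC$. Let $W(x,j)$ consist of $I(x,j)$ and all neighbors output by the $Q_v$, $v\in I(x,j)$, on $x$ or on $x^j$. Let $Z(x,j)$ be the set of coordinates other than $j$ probed by the $Q_w$, $w\in W(x,j)$, on $x$ or on $x^j$. Then
\[
|W(x,j)|\le3(1+2\Delta),\qquad|Z(x,j)|\le z:=6(1+2\Delta)t .
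\]
For $S\subseteq X$, let $J(x,S)$ be the set of $j\in S$ that are light at $x$ and have $Z(x,j)\cap S=\emptyset$.

\emph{Claim.} Suppose that $x,y\in\mC$ agree outside $S$ and that $j\in J(x,S)$. Then $Q_v(y)=Q_v(x)$ for all $v\in I(x,j)$.

Write $I$ and $W$ for the two sets. If $y_j=x_j$, each $Q_w$ with $w\in W$ runs on $y$ as it does on $x$, and we are done. Otherwise each runs on $y$ as it does on $x^j$. If $w\in W\setminus I$, then $Q_w$ does not probe $j$ on $x$, so $Q_w(y)=Q_w(x)$. An edge of $G_x$ or $G_y$ that leaves $I$ has its other end in $W\setminus I$. It is therefore present in both graphs, with the same marks. Since $G_x$ and $G_y$ have the same stars, so do the subgraphs they induce on $I$. A graph on at most three labeled vertices is determined by its degrees. Here it is not a triangle, so each of its edges has an end of degree one, whose star determines the marks of that edge. The induced subgraphs are equal, which proves the claim.

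Fix $S$, and let $K_x$ be the subcube of strings that agree with $x$ outside $J(x,S)$. We show that these subcubes are disjoint. Suppose that $u\in K_x\cap K_y$, so that $x$ and $y$ agree outside $S$. If $Q_v$ probes $J(x,S)$ on $x$, or probes $J(y,S)$ on $y$, the claim gives $Q_v(x)=Q_v(y)$. Otherwise $Q_v(x)=Q_v(u)=Q_v(y)$. Thus $G_x=G_y$ and $x=y$.

It follows that $\sum_{x\in\mC}2^{|J(x,S)|}\le2^{|X|}$. By Jensen's inequality, the average of $|J(x,S)|$ over $\mC$ is at most $r$. Now put each coordinate in $S$ independently with probability $p=1/(2z)$. A light coordinate belongs to $J(x,S)$ with probability at least $p(1-p)^z\ge1/(4z)$. The average number of light coordinates is therefore at most $4zr$. \qed

\section{Proofs for Section~\ref{sec:scheme}}\label{app:scheme}

\begin{proof}[Proof of Lemma~\ref{lem:sparse}]
Cut the string into cells of length $\lceil\sqrt{\ell/(w+1)}\,\rceil$. Store, with rank and select, the indicator string of the nonzero cells and the concatenation of those cells. Both have length $O(\sqrt{\ell(w+1)})$. An operation on the original string reduces to a constant number of operations on these two.
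\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:benes}]
Group the inputs into pairs $\{2a,2a+1\}$, and likewise the outputs. Link two elements $(i,\pi(i))$ if their inputs are paired, and link them if their outputs are paired. The two kinds of links alternate, so every cycle is even. If $N$ is odd there is also one path, possibly of length zero. It runs from the element with the unpaired input to the element with the unpaired output, and it has an even number of links. We can thus put each element on side $0$ or side $1$ so that linked elements are on different sides and both ends of the path are on side $0$.

On the two sides, $\lfloor i/2\rfloor\mapsto\lfloor\pi(i)/2\rfloor$ defines permutations of $[\lceil N/2\rceil]$ and $[\lfloor N/2\rfloor]$. Record the side of the first member of each input pair and each output pair, using $N$ bits after padding. Repeat on both sides, to depth $k$. The sizes at each level sum to $N$, so a level is a row of $N$ bits in which each subproblem occupies an interval. The endpoints of that interval are computed during the descent. The $2^k$ final permutations have size at most $q$, and each is stored by its index in a field of $\lceil\log_2q!\rceil$ bits.

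An evaluation in either direction reads at most one bit per level on the way down, one final permutation, and at most one bit per level on the way up. Level $i$ is constructed in time $O(N+2^i)$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:refine}]
Suppose that $v$ and $v'$ have tree balls and $\chi_r(v)=\chi_r(v')$. We construct an isomorphism level by level, so that matched vertices at depth $j$ have equal $\chi_{r-j}$. If $w$ and $w'$ are matched at depth $j<r$, their neighbors give the same multiset of edge marks and values of $\chi_{r-j-1}$. Their parents, if any, contribute equal elements to these multisets. After removing those elements, we can match the children.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:shuffle}]
Identify $[M]$ with $(\mathbb{Z}/\sqrt M\,\mathbb{Z})^2$. The Margulis--Gabber--Galil theorem \cite[Theorem 8.2]{HLW} gives eight explicit affine permutations of this set, closed under inversion, whose averaging operator $A$ has norm at most $\theta:=5\sqrt2/8<1$ on functions of mean zero. Choose $\ell=O(\log B)$ with $\theta^{2\ell}\le1/B$. Let the $g_j$ be independent uniform words of length $\ell$ in these permutations, and let $y$ be uniform in $[M]$.

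Fix a record $t$, and let $f_j(x)$ indicate that vertex $jM+x$ has record $t$. For $j\ne j'$, with the inner product of the uniform probability measure,
\[
\operatorname{Cov}\big(f_j(g_j(y)),f_{j'}(g_{j'}(y))\big)=\big\langle A^\ell(f_j-\mathbb{E}f_j),A^\ell(f_{j'}-\mathbb{E}f_{j'})\big\rangle\le1/B .
\]
The frequency of $t$ in block $y$ therefore has variance at most $2/B$. Its mean is the frequency of $t$ among the first $BM$ vertices, which is within $K^{-12}$ of $P'(t)$. By Chebyshev's inequality and a union bound over $t$, the block fails to be typical with probability at most $8K^9/B\le8/K^3$. Some choice of the words attains this bound. There are $8^{\ell B}=O_h(1)$ choices, and we try them all.
\end{proof}

\section{Proofs for Section~\ref{sec:cycles}}\label{app:cycles}

\begin{proof}[Proof of Lemma~\ref{lem:approx}]
On labeled graphs with two roots, define $\nu(E):=\mathbb{E}\,|\{v:(G,o,v)\in E\}|$. This measure is $\sigma$-finite, and by unimodularity it is invariant under exchanging the roots. The set where the two roots are adjacent in $T$ has finite measure. It can therefore be approximated in measure by a finite union $E$ of cylinder sets. For some $r$, each cylinder prescribes the $r$-ball of $o$, the place of $v\ne o$ in it, and the first $r$ binary digits of its labels.

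For $s\ge r$, testing membership of $E$ in $G^s$ instead of $G$ defines a rule of range $s$. Both tests select a number of vertices that is bounded independently of $s$. They agree when the $r$-balls of $o$ in $G$ and $G^s$ agree. Their difference thus has measure tending to zero as $s\to\infty$. Requiring the rule to hold in both directions at most doubles the error, since $T$ and $\nu$ are symmetric.

Choose rules with increasing ranges and summable errors. The expected degrees converge. By the Borel--Cantelli lemma, the root almost surely has the correct neighbors eventually. By unimodularity, the same holds at every vertex \cite[Lemma 2.3]{AL}.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:strict}]
By unimodularity, there is an $r$ such that the root lies on a cycle of length at most $r$ with positive probability. Give each edge the sum of the labels of its ends as a weight. Delete an edge if it lies on such a cycle and is heavier than every other edge within distance $r$. No cycle of length at most $r$ loses two edges, so the graph stays connected. The root loses an edge with positive probability.
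\end{proof}

\begin{thebibliography}{99}
\bibitem{AL} D. Aldous and R. Lyons. Processes on unimodular random networks. \emph{Electron. J. Probab.} 12, 2007.
\bibitem{BC} C. Bordenave and P. Caputo. Large deviations of empirical neighborhood distribution in sparse random graphs. \emph{Probab. Theory Related Fields} 163, 2015.
\bibitem{Cla} D. Clark. \emph{Compact Pat Trees}. PhD thesis, University of Waterloo, 1996.
\bibitem{DA} P. Delgosha and V. Anantharam. Universal lossless compression of graphical data. \emph{IEEE Trans. Inform. Theory} 66, 2020; arXiv version of September 2019.
\bibitem{DAent} P. Delgosha and V. Anantharam. A notion of entropy for stochastic processes on marked rooted graphs. arXiv preprint, 2019.
\bibitem{DAlow} P. Delgosha and V. Anantharam. A universal low complexity compression algorithm for sparse marked graphs. arXiv:2301.05742.
\bibitem{DAheavy} P. Delgosha and V. Anantharam. A universal lossless compression method applicable to sparse graphs and heavy-tailed sparse graphs. arXiv:2107.08350.
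\bibitem{DKP} K. Dykema, D. Kerr and M. Pichot. Orbit equivalence and sofic approximation. arXiv:1102.2556.
\bibitem{Elek} G. Elek. The combinatorial cost. \emph{Enseign. Math.} 53, 2007.
\bibitem{FM} A. Farzan and J. I. Munro. Succinct encoding of arbitrary graphs. \emph{Theoret. Comput. Sci.} 513, 2013.
\bibitem{Gab} D. Gaboriau. Co\^ut des relations d'\'equivalence et des groupes. \emph{Invent. Math.} 139, 2000.
\bibitem{Gol} A. Golynski. Cell probe lower bounds for succinct data structures. In \emph{Proc. SODA}, 2009.
\bibitem{HLW} S. Hoory, N. Linial and A. Wigderson. Expander graphs and their applications. \emph{Bull. Amer. Math. Soc.} 43, 2006.
\bibitem{Jac} G. Jacobson. Space-efficient static trees and graphs. In \emph{Proc. FOCS}, 1989.
\bibitem{KK} J. Kuszmaul and W. Kuszmaul. Dynamic and optimal function inversion in the small-time regime. arXiv:2609.20240.
\bibitem{MHMP} A. Makhdoumi, S.-L. Huang, M. M\'edard and Y. Polyanskiy. On locally decodable source coding. arXiv:1308.5239.
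\bibitem{MCW} A. Mazumdar, V. Chandar and G. W. Wornell. Local recovery in data compression for general sources. In \emph{Proc. ISIT}, 2015.
\bibitem{MRRR} J. I. Munro, R. Raman, V. Raman and S. S. Rao. Succinct representations of permutations and functions. \emph{Theoret. Comput. Sci.} 438, 2012; arXiv:1108.1983.
\end{thebibliography}

\end{document}
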